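# Voiculescu's formulae in an external field: a proof by integration by parts

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short rigorous proof of Zinn-Justin's addition and multiplication formulae for large random matrices with an external field or a character, and of Voiculescu's formulae, which they generalize. The link with the spectrum comes from one integration by parts on the unitary group and one residue. The multiplicative case is the additive one, applied to the logarithms of the matrices.

## 1. Introduction

Two large independent hermitian matrices in generic relative position are free, and Voiculescu's formulae [1] give the spectrum of their sum and of their product. For the sum, one inverts each resolvent and subtracts $1/a$, and the resulting function is additive. Zinn-Justin [2] found that this rule has a deformation to measures containing an external field $e^{N\operatorname{tr}MA}$, in which $1/a$ is replaced by the resolvent of $A$. He obtained a similar rule for products, with a character in place of the field.

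His argument has two parts. The first is the factorization of a partition function, which is immediate and which we keep. The second is an inversion relation between the logarithmic derivative of this partition function and the spectrum, without which the formulae would say nothing about eigenvalues. This relation goes back to Matytsin [3]. It is imported in [2] from the formal large $N$ analysis of [4], once for fields and once for characters.

Several proofs are available at zero field. Zee's [5] is diagrammatic, and that of Pastur and Vasilchuk [6] combines integration by parts with variance bounds. Those of [7, 8] use the asymptotics of rank one spherical integrals and an exchange of logarithm and expectation. For a field of full rank, the only rigorous route known to us passes through the large deviations of Dyson's Brownian motion and Matytsin's variational problem [9, 10, 11]; see [12] for a recent account.

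We shall show that this machinery is not needed. Integration by parts gives a *linear* recursion for the diagonal entries of the powers of $M$, and a residue solves it. We do not assume analyticity in the field, and we prove, rather than assume, that the sum has a limiting spectrum. Apart from textbook facts, we quote only the Harish-Chandra–Itzykson–Zuber (HCIZ) formula and theorems of Prékopa and M. Riesz.

Most of the ingredients have a history. The integration by parts is the usual Schwinger–Dyson identity [6, 13]. Moments are extracted from derivatives of a partition function in [4, 14], and the residue computation is a Wiener–Hopf factorization in the spirit of [15]. Differentiability of the limiting HCIZ integral is proved by other means in [11]. Prékopa's theorem is applied to interlacing arrays in [16], and the passage from products to sums is due to Dooley–Wildberger and Klyachko [17].

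Section 2 treats sums, section 3 treats products, and section 4 reviews the hypotheses.

## 2. Adding matrices in an external field

We begin with one $N\times N$ hermitian matrix $M$. Its measure $\mu$ is finite, $U(N)$-invariant, and supported in $\|M\|\le K$ (see Remarks 1 and 2 for other measures). Write $\tau=\frac1N\operatorname{tr}$ and $\|X\|_2=\tau(X^*X)^{1/2}$.

The field $A=\operatorname{diag}(a_j)$ is bounded uniformly in $N$. Its spectral measure tends to a bounded density $\rho$, with resolvent $\omega_A(a)=\int\rho(b)\,db/(a-b)$. Put

$$Z(A)=\int d\mu(M)\,e^{N\operatorname{tr}MA},\qquad \frac1N\frac{\partial\log Z}{\partial a_j}=\langle M_{jj}\rangle, \tag{2.1}$$

where brackets denote the normalized average in the field. We say that $\mu$ *has a saddle point* if, in the field, the spectral measure of $M$ converges in probability to a non-random $\rho_M$.

We shall see that $\langle M_{jj}\rangle$ is then asymptotically a function $f(a_j)$. As in [2], define

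$$\lambda(a)=f(a)+\omega_A(a) \tag{2.2}$$

on the two sides $a\pm i0$ of the cut, and off the cut wherever $f$ continues analytically. Our aim is the inversion relation, in the form

$$\int x^k\,d\rho_M(x)=\frac1{\pi(k+1)}\int \operatorname{Im}\big[\lambda(a-i0)^{k+1}\big]\,da,\qquad k\ge0. \tag{2.3}$$

The integrand vanishes where $\rho$ does. Remark 3 translates (2.3) into a statement about inverse functions.

**Integration by parts.** Let $Y$ be a power or a resolvent of $M$, multiplied by any bounded function of the eigenvalues. Differentiating the invariance of $\mu$ under $M\mapsto e^{itT}Me^{-itT}$ gives

$$\big\langle [T,Y]+N\operatorname{tr}(A[T,M])\,Y\big\rangle=0$$

for hermitian $T$, and so by linearity for all $T$. Take for $T$ the matrix unit $E_{lj}$ and read off the $(l,j)$ entry:

$$\langle Y_{jj}-Y_{ll}\rangle=N(a_j-a_l)\,\langle M_{jl}Y_{lj}\rangle. \tag{2.4}$$

The matrix $\langle M\rangle$ is diagonal, by invariance under diagonal unitaries. With $Y=M$, (2.4) shows that $\langle M\rangle=f_N(A)$ for a nondecreasing function $f_N:\mathbb R\to[-K,K]$. By conjugation, the same holds in any hermitian field.

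**The function $f$.** Let $\langle\cdot\rangle_{B,\Lambda}$ be the average in a hermitian field $B$ when the eigenvalues of $M$ are fixed to $\Lambda=\operatorname{diag}(x_1\le\dots\le x_N)$. Call a sequence $(B,\Lambda)$ *admissible* if $\|B-A\|_2\to0$, $\|\Lambda\|\le K$, and the spectral measure of $\Lambda$ tends to $\rho_M$. We claim that, along a subsequence of values of $N$, there is a nondecreasing $f$ such that

$$\|\langle M\rangle_{B,\Lambda}-f(A)\|_2\to0\quad\text{for every admissible sequence.} \tag{2.5}$$

Take one admissible sequence and write $\langle M\rangle_{B,\Lambda}=f_N(B)$. By Helly's theorem, $f_N\to f$ pointwise along a subsequence. Since $f$ is monotone, it is continuous $\rho$-almost everywhere. Hence, for bounded Lipschitz $\psi$, both $\|f_N(B)-\psi(B)\|_2$ and $\|f(A)-\psi(A)\|_2$ tend to $\|f-\psi\|_{L^2(\rho)}$. Also $\|\psi(B)-\psi(A)\|_2\le\operatorname{Lip}(\psi)\|B-A\|_2\to0$. Letting $\psi$ approach $f$ proves (2.5) for this sequence.

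It remains to show that any Helly limit of another admissible sequence equals $f$. The HCIZ formula [18] reads

$$e^{N^2F(B,\Lambda)}:=\int dU\,e^{N\operatorname{tr}BU\Lambda U^*}=\Big(\prod_{p<N}p!\Big)\frac{\det[e^{Nx_ib_j}]}{\Delta(Nb)\,\Delta(x)}, \tag{2.6}$$

where $b_j$ are the eigenvalues of $B$ and $\Delta$ is the Vandermonde determinant. We take eigenvalues distinct; the bound below extends to the general case by continuity.

The determinant in (2.6) is log-concave on $b_1<\dots<b_N$. Indeed, after extracting $e^{Nx_1\sum b_j}$ we may assume $x_1=0$. Subtracting each column from the next then gives

$$\det[e^{Nx_ib_j}]=\prod_{i\ge2}(Nx_i)\int_{b_j\le c_j\le b_{j+1}}\det[e^{Nx_{i+1}c_j}]_{i,j<N}\,dc .$$

Induction applies, because a marginal of a log-concave function is log-concave (Prékopa [19]).

Let $\psi$ be bounded and $1$-Lipschitz, and put $\Phi(t)=F(B+t\psi(B),\Lambda)$ for $0\le t\le\frac12$. This function is convex. The perturbation preserves the order of the $b_j$, so $N^2\Phi(t)+\log\Delta(b+t\psi(b))$ is concave. Therefore

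$$0\le\Phi''(t)\le\frac1{N^2}\sum_{j<l}\left(\frac{\psi(b_l)-\psi(b_j)}{b_l-b_j+t(\psi(b_l)-\psi(b_j))}\right)^2\le2 .$$

Thus $(\Phi(t)-\Phi(0))/t$ is within $t$ of $\Phi'(0)=\tau(\psi(B)f_N(B))$, which tends to $\int\psi f\rho$. On the other hand, changing the admissible sequence changes $\Phi$ by $o(1)$, since

$$|F(B,\Lambda)-F(B',\Lambda')|\le K\|B-B'\|_2+\|B'\|_2\|\Lambda-\Lambda'\|_2 .$$

Letting $t\to0$, we find that $\int\psi f\rho$ is the same for both sequences. This proves (2.5).

**Entries near the diagonal.** We want to divide (2.4) by $a_j-a_l$, so we must control the entries for which this difference is small. Let $P_\varepsilon$ erase the entries with $|a_j-a_l|>\varepsilon$, and put $D=M-f(A)$. We claim that

$$\lim_{\varepsilon\to0}\ \limsup_{N\to\infty}\ \big\langle\|P_\varepsilon D\|_2\big\rangle=0. \tag{2.7}$$

In particular $\|\langle M\rangle-f(A)\|_2\to0$, as announced.

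For large $N$, the hermitian matrices in the range of $P_\varepsilon$ form a Euclidean space of dimension $d\le3\|\rho\|_\infty\varepsilon N^2$. Its unit sphere has a $\frac12$-net of at most $5^d$ points $X$, and $\|P_\varepsilon D\|_2\le2\max_X\tau(XD)$.

Fix $\eta>0$. By (2.5) there is $t>0$ such that $\|\langle M\rangle_{B,\Lambda}-f(A)\|_2\le\eta$ whenever $N$ is large, $\|B-A\|_2\le t$, and the spectral measure of $\Lambda$ is close enough to $\rho_M$. For such $\Lambda$,

$$\log\big\langle e^{N^2t\,\tau(XD)}\big\rangle_{A,\Lambda}=N^2\int_0^t\tau\big(X\langle D\rangle_{A+sX,\Lambda}\big)\,ds\le N^2t\eta .$$

Summing the exponential moments over the net and using Jensen's inequality gives

$$\langle\|P_\varepsilon D\|_2\rangle_{A,\Lambda}\le2\eta+\frac{2d\log5}{N^2t}.$$

The remaining $\Lambda$ have vanishing probability, and $\|P_\varepsilon D\|_2\le 2K$. This proves (2.7).

**The moments.** From here on we use only invariance, the norm bound and (2.7), but not the saddle point. Put $m^k_j=\langle(M^k)_{jj}\rangle$. Split the sum $(M^{k+1})_{jj}=\sum_lM_{jl}(M^k)_{lj}$ according to the size of $|a_j-a_l|$, and apply (2.4) to the distant terms:

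$$m_j^{k+1}=f(a_j)\,m_j^k+\frac1N\sum_{l:\,|a_j-a_l|>\varepsilon}\frac{m^k_j-m^k_l}{a_j-a_l}+\big\langle\big((P_\varepsilon D)M^k\big)_{jj}\big\rangle .$$

Averaged over $j$, the absolute value of the last term is at most $K^k\langle\|P_\varepsilon D\|_2\rangle$.

Since $|m_j^k|\le K^k$, any weak limit of the measures $\frac1N\sum_jm_j^k\delta_{a_j}$ has the form $\phi_k\rho$ with $\phi_k$ bounded. Test the last equation against a continuous function of $a_j$, let $N\to\infty$, and then let $\varepsilon\to0$. We obtain

$$\phi_0=1,\qquad\phi_{k+1}(a)=f(a)\phi_k(a)+\mathrm{p.v.}\!\int\frac{\phi_k(a)-\phi_k(b)}{a-b}\,\rho(b)\,db. \tag{2.8}$$

Here and below we use M. Riesz's theorem [20]. For $1<p<\infty$, the Hilbert transform is bounded on $L^p(\mathbb R)$, and both its truncations and the Cauchy integrals at $a\pm i\varepsilon$ converge in $L^p$.

The recursion determines the $\phi_k$, so $\langle\tau(M^k)\rangle\to\int\phi_k\rho$. The convergence of $\tau(M^k)$ also holds in probability. Indeed, (2.4) and (2.7) survive conditioning on any event that depends only on the eigenvalues and has probability bounded below. So the conditional means have the same limit.

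It remains to identify $\int\phi_k\rho$ with the right side of (2.3). By the Hölder and Riesz inequalities, both are continuous in $f$ for the family of norms $L^p(\rho)$, $p<\infty$. We may therefore take $f$ to be a polynomial, and then every $\phi_k$ is a polynomial.

Put $u_k(a)=\int\phi_k(b)\rho(b)\,db/(a-b)$. Off the cut, (2.8) says $\lambda\phi_k=\phi_{k+1}+u_k$. As formal series in $t$, this is

$$(1-t\lambda)\sum_kt^k\phi_k=1-\sum_kt^{k+1}u_k. \tag{2.9}$$

Take the logarithm and integrate over a large circle in $a$. The second factor contributes nothing, since its coefficients are polynomials. On the right, $u_k=a^{-1}\int\phi_k\rho+O(a^{-2})$, so only the linear terms of the logarithm have a residue. Hence

$$\int\phi_k\rho=\frac1{k+1}\oint\frac{da}{2\pi i}\,\lambda(a)^{k+1}.$$

Collapsing the circle onto the real axis gives (2.3).

**Two matrices.** Let $M_1,M_2$ be independent, with measures $\mu_1,\mu_2$. Their sum has the invariant measure $\mu_1*\mu_2$. Since $e^{N\operatorname{tr}(M_1+M_2)A}$ factorizes, each $M_i$ has its one-matrix law in the field. By the triangle inequality, (2.7) holds for the sum with $f=f_1+f_2$. The computation of the moments therefore applies to the sum, and we have proved the following.

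**Addition formula.** *Suppose that $\mu_1$ and $\mu_2$ have saddle points in the field $A$. Along a subsequence, the functions $\lambda_1,\lambda_2,\lambda$ of $M_1$, $M_2$, $M_1+M_2$ exist, the sum has a saddle point, and each of the three spectra is given by (2.3). On both sides of the cut, and hence on any analytic continuation,*

$$\lambda_1(a)+\lambda_2(a)=\lambda(a)+\omega_A(a). \tag{2.10}$$

Remark 4 explains why the subsequence can be dropped.

**Zero field.** For $A=0$ there is a direct argument, which uses only (2.4). Suppose that the spectral measures of $M_1,M_2$ converge in probability. For small $a>0$, let $\lambda_i(a)$ be the inverses of the limiting resolvents. By conditioning, we may assume $M_i=U_i\Lambda_iU_i^*$ with $\Lambda_i$ deterministic and $U_i$ independent Haar unitaries.

Switch on the field $\operatorname{diag}(a,0,\dots,0)$ with $0<a<1/(4K+1)$. Let $M$ be any of $M_1$, $M_2$, $M_1+M_2$, and put

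$$p(a)=\langle M_{11}\rangle,\qquad z=p(a)+1/a,\qquad G=(z-M)^{-1},$$

so that $\|G\|\le1$. Apply (2.4) with $j=1$ and $Y=\theta G$, where $\theta$ is the sign of $a-\tau(G)$. Summing over $l\ne1$ and using $MG=zG-1$ gives

$$\big\langle|a-\tau(G)|\big\rangle=a\,\big\langle\theta\,(p-M_{11})\,G_{11}\big\rangle\le a\sqrt{p'(a)/N}, \tag{2.11}$$

because $p'(a)/N$ is the variance of $M_{11}$.

The three functions $p$ are nondecreasing. The third is the sum of the other two and is bounded by $2K$. So within $N^{-1/2}$ of any given $a$ there is a point $a_N$ at which all three derivatives are at most $4K\sqrt N$.

For $M_i$, the quantity $\tau(G)$ is not random, and (2.11) gives $p_i(a_N)+1/a\to\lambda_i(a)$. For the sum, (2.11) then gives

$$\tau\big((z-M_1-M_2)^{-1}\big)\to a\quad\text{in probability, at }z=\lambda_1(a)+\lambda_2(a)-1/a. \tag{2.12}$$

We now remove the field. Its weight depends on $U_i$ only through $v=U_i^*e_1$. Draw an independent uniform unit vector $v'$. Choose a unitary $R$ with $Rv'=v$ that fixes the orthogonal complement of $v$ and $v'$. Then $U_iR$ is Haar distributed. Doing this for both matrices changes their sum by rank at most $8$, and so changes the trace in (2.12) by $O(1/N)$.

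Thus (2.12) holds without the field. Its values at rational $a$ determine a measure on $[-2K,2K]$, by analyticity. The spectral measure of the sum therefore converges in probability, and the inverse $\lambda$ of its resolvent satisfies

$$\lambda_1(a)+\lambda_2(a)=\lambda(a)+1/a .$$

This is (2.10) for $A=0$, that is, Voiculescu's addition formula.

*Remarks:*

1) If only $\mu_1$ is invariant, conjugate both matrices by one independent Haar unitary. They become independent and invariant, and the spectra of their sum and product are unchanged. The partition function becomes its average over the unitary orbit of $A$, which is the convention of [2].

2) The norm bound need only hold with probability tending to one in the field, provided $\langle\tau(M^2)\rangle$ stays bounded. Restricting $\mu$ to $\|M\|\le K$ then leaves the limiting spectra unchanged, and by Cauchy–Schwarz it changes the $\langle M_{jj}\rangle$ by $o(1)$ on average over $j$. This covers the actions $N\operatorname{tr}V(M)$ with $V$ a confining polynomial.

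3) If $f$ is analytic near the cut, (2.9) can be integrated over a contour $\gamma$ around the cut. With $t=1/z$ and an integration by parts, the resolvent of $\rho_M$ becomes, for large $z$,

$$\omega_M(z)=\frac1{2\pi i}\oint_\gamma\frac{a\,d\lambda(a)}{\lambda(a)-z}.$$

Suppose that $\lambda$ has a single-valued inverse $a(\lambda)$, in the sense that it maps $\gamma$ bijectively onto a clockwise contour around the support of $\rho_M$. Then $\omega_M$ is the Cauchy integral of $a(\lambda)$. So $a=\omega_M+g$, with $g$ holomorphic inside that contour.

To identify $g$, multiply the logarithm of (2.9) by $a$ before integrating. This shows that the Cauchy integral of $\frac12a(\lambda)^2$ equals $\frac12\omega_M(z)^2+\lim\langle\tau(A(z-M)^{-1})\rangle$. Substituting $a=\omega_M+g$ gives

$$\lim\big\langle\tau\big(A(z-M)^{-1}\big)\big\rangle=\int\frac{g(x)\,d\rho_M(x)}{z-x}.$$

Thus $g$ is the weak limit of the mean diagonal of $A$ in the eigenbasis of $M$, that is, of $N\partial F/\partial x_i$. So $a(\lambda)$ is the function (2.2) with the roles of $A$ and $M$ exchanged. This is the relation quoted in [2].

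4) If the limits $f_i$ exist along the full sequence, as is taken for granted in [2], then all our conclusions hold along it. In fact they always exist. By [9], $F(B,\Lambda)$ converges whenever $B$ and $\Lambda$ are uniformly bounded and their spectral measures converge, and the difference quotients of $\Phi$ then determine $f$. Nothing else in this paper uses that result.

## 3. Multiplying matrices with a character

Now let $\mu$ be an invariant measure on positive matrices with $K^{-1}\le M\le K$. Let $H$ be an irreducible representation of $GL(N)$, with shifted highest weights $h_1>\dots>h_N$ and character $\chi_H$. We assume that the $h_j/N$ are bounded and have a limiting density $\rho_H$, with resolvent $\omega_H$. Since the $h_j$ are distinct integers, $\rho_H\le1$. The partition function is

$$Z[H]=\int d\mu(M)\,\frac{\chi_H(M)}{\dim H},$$

and saddle points now refer to this positive weight.

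Write $M=e^X$, and let $x_i$ be the eigenvalues of $X$. Weyl's formulae are $\chi_H(e^X)=\det[e^{h_jx_i}]/\Delta(e^x)$ and $\dim H=\Delta(h)/\prod_{p<N}p!$. Together with (2.6), they give

$$\frac{\chi_H(e^X)}{\dim H}=J(X)\int dU\,e^{N\operatorname{tr}A_HUXU^*},\qquad J(X)=\frac{\Delta(x)}{\Delta(e^x)},\quad A_H=\operatorname{diag}(h_j/N). \tag{3.1}$$

Let $\hat\mu$ be the image of $\mu$ under the logarithm, multiplied by $J$. By (3.1), inserting the character in $\mu$ gives the same partition function and the same law for the $x_i$ as placing $\hat\mu$ in the field $A_H$. This also defines $Z$ for real $h_j$.

Section 2 therefore provides a function $L(h)=f(h)+\omega_H(h)$, where $f$ is the limit of $\partial\log Z/\partial h_j$. It determines the spectrum of $\log M$ through (2.3). As in [2], put $\lambda(h)=e^{L(h)}$.

For two independent matrices, let $\mu$ be the measure of $M_1^{1/2}M_2M_1^{1/2}$. It is invariant, and this matrix is similar to $M_1M_2$. Schur orthogonality gives

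$$\int dU\,\chi_H(UM_1U^*M_2)=\frac{\chi_H(M_1)\chi_H(M_2)}{\dim H}.$$

So the spectrum of each factor keeps its one-matrix law, and $Z[H]=Z_1[H]Z_2[H]$ for every $H$. We claim that this forces

$$\hat\mu=\hat\mu_1*\hat\mu_2. \tag{3.2}$$

Both sides are compactly supported. They give the same integral to $\exp\sum_jh_jX_{jj}$ for all integers $h_1>\dots>h_N>0$. In the variables $y_k=\exp(X_{11}+\dots+X_{kk})$, these functions are all the monomials divisible by $y_1\cdots y_N$. By the Weierstrass theorem, the diagonal of $X$ has the same distribution under both measures. Their Laplace transforms thus agree at all real diagonal matrices, and by invariance at all hermitian matrices. This proves (3.2).

We can now apply the addition formula to $\hat\mu_1,\hat\mu_2$ in the field $A_H$. It gives $L_1+L_2=L+\omega_H$, and we exponentiate.

**Multiplication formula.** *Suppose that $\mu_1$ and $\mu_2$ have saddle points in the presence of the character $\chi_H$. Then so does the product, with the same understanding about subsequences as before. The three logarithmic spectra are given by (2.3) applied to $L_1,L_2,L$, and*

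$$\lambda_1(h)\,\lambda_2(h)=\lambda(h)\,e^{\omega_H(h)}. \tag{3.3}$$

Let us specialize to the trivial representation. Then $\rho_H$ is uniform on $[0,1]$ and $\omega_H(h)=\log\frac h{h-1}$. For $0<h<1$ we have $L(h-i0)=s(h)+i\pi$, where $s(h)=f(h)+\log\frac h{1-h}$ is strictly increasing. Summing (2.3) against $t^k/k!$ gives, for $|t|<1$,

$$\int_0^1e^{ts(h)}\,dh=\frac{\pi t}{\sin\pi t}\int y^t\,d\rho_M(y).$$

The prefactor is the moment generating function of the logistic law, whose distribution function is $1/(1+e^{-x})$. So $s$ is the quantile function of $\log y$ plus an independent logistic variable. Since $\lambda(h)=-e^{s(h)}$, this means

$$h=\int\frac{d\rho_M(y)}{1+ye^{-s(h)}}=\lambda(h)\,\omega_M(\lambda(h)).$$

Thus $\lambda(h)$ is the inverse of $\lambda\,\omega_M(\lambda)$. In particular it does not depend on the subsequence, and (3.3) becomes Voiculescu's multiplication formula

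$$\lambda_1(h)\,\lambda_2(h)=\lambda(h)\,\frac h{h-1}. \tag{3.4}$$

As an identity of Laurent series at $h=1$, (3.4) extends to bounded hermitian matrices of any signature with nonzero limiting means. To see this, apply it to $M_i+c_i$ with $c_1,c_2$ large. Each moment of the product is a polynomial in $(c_1,c_2)$ of degree bounded independently of $N$, so by interpolation it converges for all $(c_1,c_2)$. Each coefficient of (3.4) is then an identity between rational functions of $(c_1,c_2)$, whose denominators are powers of the means. We may therefore set $c_1=c_2=0$.

## 4. Conclusion

We have obtained the two formulae of [2], Eqs. (2.10) and (3.3), together with their zero-field forms and the relation (2.3) that ties them to the spectrum.

Each hypothesis has a definite role.

i) Unitary invariance of one of the measures gives the identity (2.4), and with it the recursion (2.8).

ii) The saddle point is needed only for the two given matrices, and only to reach (2.7). That estimate is preserved under addition, so the sum requires no further assumption.

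iii) The bounds on the matrices and on the density of the field are our precise version of the informal large $N$ setting of [2]. For a nontrivial character we also take the matrices positive, so that the weight is positive and real powers of the eigenvalues are defined.

Analyticity of $f$ plays no part in the proof. It serves only to continue the formulae away from the cut and to read (2.3) as a functional inversion.

## References

[1] D. Voiculescu, *J. Funct. Anal.* 66 (1986), 323; *J. Operator Theory* 18 (1987), 223; *Invent. Math.* 104 (1991), 201.

[2] P. Zinn-Justin, *Adding and multiplying random matrices: a generalization of Voiculescu's formulae*, math-ph/9810010.

[3] A. Matytsin, *Nucl. Phys.* B411 (1994), 805.

[4] P. Zinn-Justin, *Commun. Math. Phys.* 194 (1998), 631 (cond-mat/9705044).

[5] A. Zee, *Nucl. Phys.* B474 (1996), 726.

[6] L. Pastur and V. Vasilchuk, *Commun. Math. Phys.* 214 (2000), 249 (math-ph/0003043).

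[7] A. Guionnet and M. Maïda, *J. Funct. Anal.* 222 (2005), 435 (math/0406121).

[8] B. Collins, N. Delporte, M. Nagatsu and R. Toriumi, *Rank-one HCIZ integrals and multiplicative convolutions*, arXiv:2610.02892.

[9] A. Guionnet and O. Zeitouni, *J. Funct. Anal.* 188 (2002), 461; addendum, 216 (2004), 230.

[10] A. Guionnet, *Commun. Math. Phys.* 244 (2004), 527.

[11] S. Belinschi, A. Guionnet and J. Huang, *Large deviation principles via spherical integrals*, arXiv:2004.07117.

[12] A. Maillard and J.-C. Mourrat, *Efficient computation of the asymptotics of extensive-rank HCIZ integrals*, arXiv:2609.07771.

[13] Y. Drachov and A. Morozov, *Itzykson–Zuber correlators: Ward identities and non-symmetric functions*, arXiv:2612.16307.

[14] A. Bufetov and V. Gorin, *Geom. Funct. Anal.* 25 (2015), 763.

[15] U. Haagerup, *Fields Inst. Commun.* 12 (1997), 127.

[16] H. Narayanan, S. Sheffield and T. Tao, arXiv:2306.11514; S. G. G. Johnston and J. Prochno, arXiv:2410.10754.

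[17] A. H. Dooley and N. J. Wildberger, *Funct. Anal. Appl.* 27 (1993), 21; A. A. Klyachko, *Linear Algebra Appl.* 319 (2000), 37.

[18] Harish-Chandra, *Amer. J. Math.* 79 (1957), 87; C. Itzykson and J.-B. Zuber, *J. Math. Phys.* 21 (1980), 411.

[19] A. Prékopa, *Acta Sci. Math. (Szeged)* 34 (1973), 335.

[20] M. Riesz, *Math. Z.* 27 (1928), 218.
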